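\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQbar}{\overline{\QQ}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Cl}{\operatorname{Cl}}

\begin{document}
\title{Nonabelian Galois groups that force the Northcott property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of algebraic numbers has the Northcott property if its subsets of bounded Weil height are finite. Bombieri and Zannier proved this property for abelian extensions of finite exponent of a number field. They asked whether it holds for all fields with uniformly bounded local degrees, or equivalently for all Galois extensions of finite exponent. We give a positive answer, with no hypothesis on ramification, for a class of groups that includes the infinite powers of the dihedral group of order $8$, of the quaternion group, and of every extraspecial group. We also show that the abelian theorem holds uniformly when the base field varies with bounded degree. This is unconditional for $\ell$-extensions of $\QQ$, and in general it follows from the $\ell$-torsion conjecture for class groups.
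\end{abstract}
\maketitle

\section{Introduction}\label{intro}

All number fields below lie in one algebraic closure $\QQbar$, and $h$ is the absolute logarithmic Weil height. Following Bombieri and Zannier \cite{BZ}, a set $X\subseteq\QQbar$ has the \emph{Northcott property}, (N), if $\{\alpha\in X \mid h(\alpha)\le T\}$ is finite for every $T$. Our subject is the extent to which this property of a field is dictated by its Galois group.

\begin{definition}
A profinite group $\Gamma$ \emph{forces} (N) if every Galois extension $L$ of a number field $K$ with $\Gal(L/K)\cong\Gamma$ has (N).
\end{definition}

Finite groups force (N) by Northcott's theorem, and abelian groups of finite exponent do so by \cite[Theorem 1]{BZ}. Since (N) passes to finite extensions \cite[Theorem 2.1]{DZ}, the same is true of a group of finite exponent that has an open subgroup with finite commutator subgroup. As far as we know, these essentially abelian groups were the only known examples.

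Bombieri and Zannier asked whether every field with uniformly bounded local degrees has (N). For Galois extensions that hypothesis means finite exponent \cite{Checcoli}, so their question is whether every group of finite exponent forces (N). Our main result answers it for a family of groups that are far from abelian.

\begin{theorem}\label{products}
Let $(P_i)$ be a family of finite groups of order at most $b$, such that each $P_i/Z(P_i)$ is abelian of squarefree exponent. Then $\prod_i P_i$ forces \textup{(N)}. Moreover, for a fixed number field $K$ and a fixed $b$, the union of all Galois extensions of $K$ with a group of this form has \textup{(N)}.
\end{theorem}

\noindent The hypothesis holds for extraspecial groups and for all groups of order $\ell^3$ with $\ell$ prime. For instance, the compositum of any linearly disjoint family of Galois extensions of degree $8$ has (N), no matter how they ramify.

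Our second result lets the base field move. For a number field $F$, let $F[e]$ be its maximal abelian extension of exponent dividing $e$. Write $\Delta_F$ for the discriminant of $F$ and $\Cl_F[e]$ for the $e$-torsion of its class group.

\begin{theorem}\label{uniform}
Let $e\geq 2$, and let $\mathcal F$ be a family of Galois extensions of $\QQ$ of bounded degree which contains the Galois subfields of its members. Suppose that for every $\varepsilon>0$
\begin{equation}\label{torsion}
|\Cl_F[e]|\ll_{\varepsilon}|\Delta_F|^{\varepsilon}\qquad(F\in\mathcal F).
\end{equation}
Then $\bigcup_{F\in\mathcal F}F[e]$ has \textup{(N)}.
\end{theorem}

\noindent The $\ell$-torsion conjecture (see \cite{PTW}) predicts that (\ref{torsion}) always holds. Section \ref{varying} gives two cases in which it is known: $e$ a power of a prime $\ell$ and $\mathcal F$ the family of all $\ell$-extensions of bounded degree, and $e=2^i3^j$ and $\mathcal F$ a density one family of quadratic fields. Theorem \ref{uniform} is an analogue for (N) of the theorem of Amoroso and Zannier \cite{AZ}, which gives a height gap in abelian extensions depending only on the degree of the base.

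We now recall what was known about nonabelian fields. There are two general criteria for (N). The first \cite[Theorem 2]{BZ} requires the divergence of a sum over the primes of finite local degree. The second, due to Widmer \cite{Widmer11, Widmer23}, requires rapid growth of relative discriminants. These criteria have been used to \emph{construct} fields with (N) from prescribed solvable groups \cite{CW, CF}. In such constructions one chooses the splitting or the ramification, whereas in Theorem \ref{products} they are arbitrary.

The closest recent work concerns the compositum $\QQ^{(d)}$ of all fields of degree at most $d$. Man, Technau, Widmer and Yatsyna \cite{MTWY} prove (N) for a subring of $\QQ^{(3)}$ generated by rings of integers. Kala \cite{Kala} constructs nonabelian subfields of $\QQ^{(3)}$ and $\QQ^{(4)}$ with (N). In particular, \cite[Proposition 1.2]{Kala} treats composita of dihedral octic fields whose biquadratic subfields are $\QQ(\sqrt p,\sqrt q)$, for pairs of primes forming a sparse graph. A complete answer to the question of Bombieri and Zannier was announced in \cite{Castillo}, but the later paper \cite{Kala} records it as open, even for $\QQ^{(3)}$. We use no result of \cite{Castillo}.

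Like Widmer's criterion, our proofs rest on Silverman's comparison of heights with discriminants \cite{Silverman}. Applied to the powers of one generator of bounded height, it bounds the logarithmic root discriminant of an extension of degree $n$ by $O(n)$. We replace the powers by monomials of bounded degree in each of $O(\log n)$ conjugates, which gives $O(\log n)$. The difficulty is to show that these monomials span the field. We do so by reducing at an auxiliary place, whose residue field has bounded size because the exponent is bounded. This works for a subgroup of the Galois group when none of its nontrivial elements is almost invisible in the reduction. In the situation of Theorem \ref{products} the almost invisible elements commute with each other, and this leaves room for a subgroup which avoids them and is ramified at many primes.

Section \ref{bound} contains the discriminant bound, Theorem \ref{criterion}. Section \ref{commutators} contains the commutator argument and the proof of Theorem \ref{products}. In Section \ref{varying} we prove Theorem \ref{uniform} and give examples.

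We do not settle the question of Bombieri and Zannier in general, and two cases mark the limits of the method. We do not know whether $S_3^{\NN}$ forces (N), since our argument needs a center. Nor can we treat the compositum of \emph{all} dihedral octic fields. There the logarithm of the degree can be quadratic in the number of ramified primes, and a bound $O(\log n)$ is too weak.

\section{Interpolation and an upper bound for the discriminant}\label{bound}

For a place $v$ of a number field $M$, we let $|\cdot|_v$ extend a standard absolute value of $\QQ$ and put $n_v=[M_v:\QQ_v]/[M:\QQ]$. Thus $h(\beta)=\sum_v n_v\log\max(1,|\beta|_v)$. For an extension $M/F$ with relative discriminant $D_{M/F}$, set
\[
\partial(M/F)=\frac{\log N_{F/\QQ}(D_{M/F})}{[M:\QQ]}.
\]
A polynomial has \emph{partial degree at most $B$} if it has degree at most $B$ in each variable.

The first lemma is Silverman's argument \cite[Theorem 2]{Silverman}, written for several generators.

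\begin{lemma}\label{silverman}
Let $M/F$ be a Galois extension of number fields of degree $n$. If the monomials of partial degree at most $B$ in $\alpha_1,\dots,\alpha_r\in M$ span $M$ over $F$, then
\[
\partial(M/F)\le\log n+2B\sum_{i=1}^r h(\alpha_i).
\]
\end{lemma}

\begin{proof}
Choose a basis $\omega_1,\dots,\omega_n$ among the monomials, and put $\Theta=\det(\sigma\omega_j)^2\in F^\times$, where $\sigma$ runs over $\Gal(M/F)$. Extend each place $u$ of $F$ to $M$ and put $\Omega_u=\prod_\sigma\max_j|\sigma\omega_j|_u$.

If $u$ is archimedean, Hadamard's inequality gives $|\Theta|_u\le n^n\Omega_u^2$. If $u$ is finite, the integral closure in $M$ of the valuation ring of $u$ is a principal ideal domain. Let $\gamma$ generate the fractional ideal spanned by the $\omega_j$. The elements $\omega_j/\gamma$ are integral at $u$, so their discriminant is divisible there by $D_{M/F}$. Since $|N_{M/F}(\gamma)|_u=\Omega_u$, this says that $|\Theta|_u\le|D_{M/F}|_u\,\Omega_u^2$.

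The product formula for $\Theta$ now gives
\[
n\,\partial(M/F)\le n\log n+2\sum_u n_u\log\Omega_u\le n\log n+2nB\sum_i h(\alpha_i).\qedhere
\]
\end{proof}

Say that a finite set $S\subseteq M^r$ is \emph{$B$-interpolating} if every function $S\to M$ is induced by a polynomial over $M$ of partial degree at most $B$. We need two elementary sources of such sets. The second is the standard subadditivity of regularity for finite sets of points.

\begin{lemma}\label{interpolation}
\textup{(a)} Let $w$ be a finite place of $M$ with residue field $\FF_Q$. If the points of $S$ have distinct reductions in $\PP^1(\FF_Q)^r$, then $S$ is $Q$-interpolating.

\textup{(b)} A disjoint union of $j$ sets, each of which is $B$-interpolating, is $j(B+1)$-interpolating.
\end{lemma}

\begin{proof}
(a) Consider the matrix of values of the monomials of partial degree at most $Q$, with one row for each point of $S$. We must show that its rows are independent. Write each coordinate of a point as $x_i/y_i$ with $\max(|x_i|_w,|y_i|_w)=1$, and multiply the row by $\prod_i y_i^Q$. Its entries become the $w$-integers $\prod_i x_i^{a_i}y_i^{Q-a_i}$.

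For each of the $Q+1$ points of $\PP^1(\FF_Q)$ there is a binary form of degree $Q$ vanishing exactly at the other $Q$ points. Multiplying such forms, we find for each point of $\PP^1(\FF_Q)^r$ a form of multidegree $(Q,\dots,Q)$ which is nonzero at that point only. Hence the rows are independent after reduction at $w$, and so they are independent over $M$.

(b) Let $S$ be $B$-interpolating. For $x\in S$, let $E_x$ be a polynomial of partial degree at most $B$ which is $1$ at $x$ and $0$ on the rest of $S$. We claim that for each $y\notin S$ some polynomial of partial degree at most $B+1$ vanishes on $S$ but not at $y$. If all the $E_x$ vanish at $y$, take $1-\sum_xE_x$. If $E_x(y)\neq0$, choose $i$ with $x_i\neq y_i$ and take $(X_i-x_i)E_x$.

Now let $y$ be a point of one of the $j$ sets. Multiply the polynomial $E_y$ for that set by one polynomial as in the claim for each of the other sets. The product has partial degree at most $j(B+1)$, and $y$ is the only point of the union at which it does not vanish.
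\end{proof}

For the rest of this section we fix the following data. Let $K$ be a number field of degree $d$, let $T\geq1$, and let $\alpha$ be an algebraic number with $h(\alpha)\le T$. Let $M$ be the Galois closure of $K(\alpha)/K$, and assume that $G=\Gal(M/K)$ has exponent dividing $e$, where $e\geq2$.

Let $q\nmid e$ be a rational prime and let $w$ be a place of $M$ above $q$. Then $M/K$ is at most tamely ramified at $w$. Its ramification index and residue degree at $w$ are orders of cyclic subquotients of $G$, so both are at most $e$. In particular the residue field of $w$ has order
\begin{equation}\label{Q}
Q\le q^{de}.
\end{equation}
We write $\beta\equiv\beta'$ if $\beta,\beta'\in M$ have the same reduction in $\PP^1(\FF_Q)$, and we define the \emph{length} of $g\in G$ at $w$ by
\[
\|g\|=\frac{1}{|G|}\,\#\{x\in G \mid gx\alpha\not\equiv x\alpha\}.
\]
The substitutions $x\mapsto g^{-1}x$ and $x\mapsto g'x$ show that
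\begin{equation}\label{triangle}
\|g^{-1}\|=\|g\|,\qquad\|gg'\|\le\|g\|+\|g'\|.
\end{equation}
The length need not be invariant under conjugation. The product formula bounds it from below for elements with few conjugates.

\begin{lemma}\label{length}
Let $m\geq1$ and suppose that $\log q\geq6demT$. If $z\in G$ is nontrivial and its centralizer has index at most $m$, then $\|z\|\geq1/(2m)$.
\end{lemma}

\begin{proof}
The conjugates of $\alpha$ generate $M$ over $K$, so $z$ moves one of them, say $\beta=x_0\alpha$. Put
\[
\delta_v=\frac{|z\beta-\beta|_v}{\max(1,|z\beta|_v)\max(1,|\beta|_v)}.
\]
This is at most $1$ at finite places and at most $2$ at infinite places. By the product formula,
\begin{equation}\label{liouville}
\sum_{v\nmid\infty}n_v\log(1/\delta_v)\le2h(\beta)+\log2\le3T.
\end{equation}

Let $\mfq$ be the prime of $K$ below $w$, and let $e_0$ be its ramification index over $q$. Let $\theta$ be the proportion of places $v\mid\mfq$ at which $z\beta$ and $\beta$ have the same reduction. At each such place $\log(1/\delta_v)\geq(\log q)/(e_0e)$. The places above $\mfq$ have equal weights $n_v$, whose sum is at least $e_0/d$. Therefore (\ref{liouville}) gives $\theta\le3deT/\log q\le1/(2m)$.

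Since $G$ permutes the places above $\mfq$ transitively, exactly $\theta|G|$ elements $g\in G$ satisfy $gz\beta\equiv g\beta$. Thus at least $|G|/m-|G|/(2m)$ elements $g$ of the centralizer of $z$ do not. For each of these, $x=gx_0$ satisfies $zx\alpha=gz\beta\not\equiv g\beta=x\alpha$.
\end{proof}

We can now prove the bound on which both main theorems depend.

\begin{theorem}\label{criterion}
Let $H\subseteq N$ be subgroups of $G$ with $[N:H]=j$, and let $0<\eta\le1$. If $\|g\|\geq\eta$ for every nontrivial $g\in H$, then
\[
\partial(M/M^N)\le25\,j\,Q\,T\,\eta^{-1}\log|N|.
\]
\end{theorem}

\begin{proof}
We may assume that $N$ is nontrivial. Put $r_0=\lceil2\eta^{-1}\log|H|\rceil$, so that $r_0\le4\eta^{-1}\log|H|$. Choose $x_1,\dots,x_{r_0}\in G$ independently and uniformly at random, and put $\alpha_i=x_i\alpha$. For distinct $\sigma,\sigma'\in H$, the probability that $\sigma\alpha_i\equiv\sigma'\alpha_i$ for every $i$ is
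\[
\bigl(1-\|\sigma'\sigma^{-1}\|\bigr)^{r_0}\le\exp(-\eta r_0)\le|H|^{-2}.
\]
There are fewer than $|H|^2$ such pairs, so we can fix a choice for which this happens for no pair.

Next, append further conjugates of $\alpha$ until the tuple has trivial stabilizer in $N$. Each can be chosen to shrink the stabilizer by a factor of at least $2$. We obtain conjugates $\alpha_1,\dots,\alpha_r$ with
\[
r\le r_0+\log_2|N|\le6\eta^{-1}\log|N|
\]
for which the points $y_\sigma=(\sigma\alpha_1,\dots,\sigma\alpha_r)$, $\sigma\in N$, are distinct.

By Lemma \ref{interpolation}(a), the set $S=\{y_\sigma \mid \sigma\in H\}$ is $Q$-interpolating. So is its image $\{y_\sigma \mid \sigma\in\rho H\}$ under any automorphism $\rho\in N$. By Lemma \ref{interpolation}(b), the set of all $y_\sigma$ is $B$-interpolating with $B=2jQ$.

It follows that the matrix $(\sigma\omega)$ has rank $|N|$, where $\sigma$ runs over $N$ and $\omega$ over the monomials of partial degree at most $B$ in the $\alpha_i$. A linear relation over $M^N$ between monomials gives a relation between the corresponding columns. Hence the monomials span $M$ over $M^N$, and Lemma \ref{silverman} yields
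\[
\partial(M/M^N)\le\log|N|+2BrT\le(1+24jQT\eta^{-1})\log|N|.\qedhere
\]
\end{proof}

\section{Commutators and the proof of Theorem \ref{products}}\label{commutators}

For a finite group $G$, write $G'$ for its commutator subgroup and $a(G)$ for the least index of an abelian subgroup. We will twice use the following consequence of class field theory: the abelian extensions of a given number field which have exponent dividing $e$, and are unramified at the finite primes outside a given finite set, have bounded degree.

\begin{proposition}\label{classtwo}
Let $K$, $T$, $e$, $\alpha$, $M$ and $G$ be as in Section \ref{bound}, and let $c\geq1$. Suppose that $G/Z(G)$ is abelian of squarefree exponent and that $|G'|\le a(G)^c$. Then $|G|$ is bounded in terms of $K$, $T$, $e$ and $c$.
\end{proposition}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $K$, $T$, $e$ and $c$. We first bound $|G'|$, and for this we may assume that $G$ is not abelian.

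Let $q$ be the least prime with $\log q\geq6deT$, and fix a place $w\mid q$ of $M$. Then $q\nmid e$, and $Q$ is bounded by (\ref{Q}). Lemma \ref{length} with $m=1$ gives
\begin{equation}\label{central}
\|z\|\geq1/2\quad\text{for every nontrivial }z\in Z(G).
\end{equation}
Consider the set of short elements
\[
\mathcal B=\{g\in G \mid \|g\|<1/8\}.
\]
By (\ref{triangle}), the commutator of two elements of $\mathcal B$ has length less than $1/2$. It is central, so it is trivial by (\ref{central}). Thus $\mathcal B$ and $Z(G)$ generate an abelian normal subgroup $A$ of $G$.

The quotient $G/A$ is nontrivial and abelian, of squarefree exponent dividing $e$. Choose a prime $\ell$ for which its $\ell$-rank $t$ is largest. Then $a(G)\le[G:A]\le e^t$, so
\begin{equation}\label{derived}
|G'|\le e^{ct}.
\end{equation}
Fix a surjective homomorphism $\pi\colon G\to\FF_\ell^{\,t}$ which is trivial on $A$.

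Consider the images under $\pi$ of the inertia groups at the finite primes not dividing $e$. The quotient of $\FF_\ell^{\,t}$ by their span belongs to an abelian extension of $K$ unramified at all those primes. Hence the span has dimension $s\geq t-c_0$, where $c_0$ depends only on $K$ and $e$. These inertia groups are cyclic, and conjugate ones have the same image. So there are distinct primes $\mfp_1,\dots,\mfp_s$ of $K$ not dividing $e$, and elements $\tau_i$ of inertia groups above them, such that $\pi(\tau_1),\dots,\pi(\tau_s)$ are linearly independent. Replacing $\tau_i$ by its $\ell$-part, we may assume that it has $\ell$-power order. Put
\[
N=\langle G',\tau_1,\dots,\tau_s\rangle.
\]
This is a normal subgroup of $G$, and (\ref{derived}) gives
\begin{equation}\label{orderN}
\log|N|\le\bigl((c+1)s+cc_0\bigr)\log e.
\end{equation}

We claim that $N\cap\mathcal B=\{1\}$. Let $g=g'\tau_1^{a_1}\cdots\tau_s^{a_s}$ lie in $\mathcal B$, with $g'\in G'$. Since $\pi(g)=0$, every $a_i$ is divisible by $\ell$. The order of $\tau_i$ in $G/Z(G)$ is a squarefree power of $\ell$, so $\tau_i^\ell$ is central. The element $g'$ is central too. Hence $g$ is central, and $g=1$ by (\ref{central}).

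We may therefore apply Theorem \ref{criterion} with $H=N$ and $\eta=1/8$, obtaining
\begin{equation}\label{upper}
\partial(M/M^N)\le200\,QT\log|N|.
\end{equation}
On the other hand, $N$ contains all conjugates of the nontrivial element $\tau_i$. So every prime of $M$ above $\mfp_i$ divides the different of $M/M^N$. The product of these primes has norm at least $N_{K/\QQ}(\mfp_i)^{|G|/e}$. At most $d$ primes of $K$ lie above each rational prime, and it follows that
\begin{equation}\label{lower}
\partial(M/M^N)\geq\frac1{de}\sum_{i=1}^s\log N_{K/\QQ}(\mfp_i)\geq\frac1{de}\log\frac{s!}{d^s}.
\end{equation}
The right side of (\ref{lower}) grows faster than any linear function of $s$. Comparison with (\ref{orderN}) and (\ref{upper}) shows that $s$ is bounded. Hence $t$ is bounded, and so is $|G'|$ by (\ref{derived}).

Now put $m=|G'|$. Every centralizer in $G$ has index at most $m$. Let $p$ be a rational prime with $\log p\geq6demT$, and measure lengths at any place of $M$ above $p$. The elements of the inertia group of that place have length $0$, so they are trivial by Lemma \ref{length}. Thus $M/K$ is ramified only above bounded rational primes. Its maximal abelian subextension therefore has bounded degree $[G:G']$, and $|G|$ is bounded.
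\end{proof}

It remains to check that the finite quotients of our products satisfy the hypothesis. Such a quotient need not itself be a direct product.

\begin{lemma}\label{quotients}
Let $b\geq2$, and let $G$ be a finite continuous quotient of a product $\prod_iP_i$ as in Theorem \ref{products}. Then $G/Z(G)$ is abelian of squarefree exponent, and $|G'|\le a(G)^c$ with $c=2b\log_2b$.
\end{lemma}

\begin{proof}
The first assertion holds because $G/Z(G)$ is a quotient of $\prod_iP_i/Z(P_i)$. It implies that the commutator is multiplicative in each variable, and hence that the abelian group $G'$ has squarefree exponent.

Let $G_i$ be the image of $P_i$, and let $k$ be the number of indices for which $G_i$ is not abelian. The groups $G_i$ commute with one another and generate $G$, so $|G'|\le b^k$. Assume that $k>0$. Some prime $\ell\le b$ divides $|G_i'|$ for at least $k/b$ indices. For each of these, a uniformly random homomorphism $G'\to\FF_\ell$ is nonzero on $G_i'$ with probability at least $1/2$. We can therefore fix a homomorphism $\lambda\colon G'\to\FF_\ell$ which is nonzero on $G_i'$ for $k'\geq k/(2b)$ indices.

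The rule $(x,y)\mapsto\lambda([x,y])$ defines an alternating form on the $\FF_\ell$-vector space $G/G'G^\ell$. Each of the $k'$ indices provides a hyperbolic plane in the image of $G_i$, and these planes are mutually orthogonal. So the form has rank at least $2k'$, and every totally isotropic subspace has codimension at least $k'$. The image of an abelian subgroup is totally isotropic. Hence $a(G)\geq\ell^{k'}\geq2^{k/(2b)}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{products}]
Fix $K$, $b\geq2$ and $T\geq1$. Let $\alpha$ have height at most $T$ and lie in a Galois extension of $K$ whose group is of the stated form. The Galois closure of $K(\alpha)/K$ has a group $G$ as in Lemma \ref{quotients}, of exponent dividing $b!$. By Proposition \ref{classtwo}, $|G|$ is bounded in terms of $K$, $b$ and $T$. So $\alpha$ has bounded degree, and Northcott's theorem leaves finitely many possibilities.
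\end{proof}

\section{Examples and the proof of Theorem \ref{uniform}}\label{varying}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $m$ bound the degrees of the members of $\mathcal F$, and let $T\geq1$. Suppose that $F\in\mathcal F$ and that $\alpha\in F[e]$ has height at most $T$. Let $M$ be the Galois closure of $\QQ(\alpha)/\QQ$, with group $G$. Since $F[e]$ is Galois over $\QQ$, it contains $M$.

Put $F_0=M\cap F$, which belongs to $\mathcal F$. The group $A=\Gal(M/F_0)\cong\Gal(MF/F)$ is abelian of exponent dividing $e$, and it has index at most $m$ in $G$. In particular the exponent of $G$ divides $e_1=e\cdot m!$.

We use Section \ref{bound} with $K=\QQ$ and with $e_1$ in place of $e$, taking for $q$ the least prime with $\log q\geq6e_1mT$. By Lemma \ref{length}, every nontrivial element of $A$ has length at least $1/(2m)$. Theorem \ref{criterion} with $H=A$ and $N=G$ gives
\begin{equation}\label{polynomial}
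\partial(M/\QQ)\le C\log|G|,
\end{equation}
where $C$ depends only on $m$, $e$ and $T$.

Let $s$ be the number of rational primes that ramify in $M$. The inertia groups of $M/F_0$, at finite and infinite places, generate a subgroup of $A$ of index at most $|\Cl_{F_0}/e\Cl_{F_0}|=|\Cl_{F_0}[e]|$. At most $m(s+1)$ of them are nontrivial. The inertia group at a finite place is a quotient of the local units modulo $e$-th powers, so its order is bounded in terms of $m$ and $e$. Consequently
\begin{equation}\label{cft}
\log|G|\le C_1(s+1)+\log|\Cl_{F_0}[e]|,
\end{equation}
with $C_1$ depending only on $m$ and $e$.

As $M/\QQ$ is Galois, each ramified prime $p$ contributes at least $\frac12\log p$ to $\partial(M/\QQ)$. Together with the tower formula for discriminants, this gives
\[
\partial(M/\QQ)\geq\tfrac12\log s!,\qquad\partial(M/\QQ)\geq\tfrac1m\log|\Delta_{F_0}|.
\]
So (\ref{torsion}) and (\ref{cft}) show that $\log|G|\le\varepsilon\,\partial(M/\QQ)+C_\varepsilon$ for each $\varepsilon>0$, with $C_\varepsilon$ independent of $F$ and $\alpha$. Taking $\varepsilon=1/(2C)$ and using (\ref{polynomial}), we find that $\log|G|\le2C_\varepsilon$. The degree of $\alpha$ is thus bounded, and Northcott's theorem applies.
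\end{proof}

\begin{corollary}\label{cases}
The set $\bigcup_FF[e]$ has \textup{(N)} in each of the following cases:
\begin{enumerate}
\item[(a)] $e$ is a power of a prime $\ell$, and $F$ runs over the Galois $\ell$-extensions of $\QQ$ of degree at most a given $m$;
\item[(b)] $e=2^i3^j$, and $F$ runs over the quadratic fields with $|\Cl_F[3]|\le\log|\Delta_F|$, which have density one when ordered by $|\Delta_F|$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $|\Cl_F[\ell^j]|\le|\Cl_F[\ell]|^j$, it is enough to verify (\ref{torsion}) for the primes dividing $e$.

In case (a) the estimate is known (see \cite{KW}), and we recall the reason. Let $\nu$ be the number of primes dividing $\Delta_F$. The maximal unramified abelian extension $E/F$ of exponent $\ell$ is a Galois $\ell$-extension of $\QQ$ ramified at $\nu$ primes. By the Kronecker--Weber theorem and Burnside's basis theorem, $\Gal(E/\QQ)$ is generated by $\nu+1$ elements. By Schreier's bound, $\Gal(E/F)$ is generated by $m\nu+1$ elements. Thus $|\Cl_F[\ell]|\le\ell^{m\nu+1}\ll_\varepsilon|\Delta_F|^\varepsilon$.

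In case (b), add $\QQ$ to the family. The prime $2$ is covered by (a), and the prime $3$ by the definition of the family. The density statement holds because $|\Cl_F[3]|$ is bounded on average \cite{DH}.
\end{proof}

Our last example shows that Theorem \ref{products} covers fields in which no inertia group is close to central.

\begin{example}
Let $a$ be an integer such that $a$ and $1-a$ are independent in $\QQ^\times/\QQ^{\times2}$. The splitting field of $X^4-2X^2+1-a$ is dihedral of degree $8$, and the center of its group has fixed field $\QQ(\sqrt a,\sqrt{1-a})$.

We choose $a_1,a_2,\dots$ inductively. Take distinct primes $p_i,p_i'>i$ which divide none of the numbers $a_j(1-a_j)$ with $j<i$. By the Chinese remainder theorem, we can choose $a_i$ divisible exactly once by $p_i$ and by each prime $p\le i$, with $1-a_i$ divisible exactly once by $p_i'$. The numbers $a_1,1-a_1,a_2,1-a_2,\dots$ are then independent modulo squares. The center of the dihedral group is also its Frattini subgroup, so the Galois group of the compositum $L$ of the splitting fields is the full product of the dihedral groups. By Theorem \ref{products}, $L$ has (N).

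Every odd prime $p$ ramifies in $\QQ(\sqrt{a_i})$ for all $i\geq p$. So a topological generator of an inertia group above $p$ is noncentral in all but finitely many factors, and its conjugacy class is infinite. Thus any one inertia group belongs to a vanishing proportion of the places above $p$, and applying the product formula to a single difference $\tau\alpha-\alpha$, as in Lemma \ref{length}, gives no uniform bound for the ramified primes.
\end{example}

\end{document}
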